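\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amssymb,amsmath,algorithmic,algorithm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Linear Programming Decoding at the Cost of\\ One Small Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taghavi, Shokrollahi, and Siegel showed that linear programming (LP) decoding reduces to a sequence of \emph{single-constraint} linear programs, which use at most one inequality from each parity check. They stated that their modified adaptive LP (MALP) decoders need at most $n$ such programs for a code of length $n$.

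We first show that this bound is false. On codes of bounded degree, the worst-case number of programs solved by either MALP decoder is $2^{\Theta(n)}$, even when LP decoding succeeds. We then show that the sequence of programs can be dispensed with. For every $m\times n$ parity-check matrix with maximum row weight $d$, we give an interior-point method that solves the decoding problem to accuracy $\epsilon$ in $O(\sqrt{n+m}\,\log^2 d\,\log(n/\epsilon))$ steps, for log-likelihood ratios of polynomial size. Each step solves one system of normal equations of a single-constraint program. Up to the factor $\log^2 d$, this is the standard bound for solving just one such program. The method ends by selecting one single-constraint program that is equivalent to LP decoding when $\epsilon$ is small enough. It rests on a new self-concordant barrier whose Hessian is approximated by a diagonal matrix plus one rank-one term per check.
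\end{abstract}

\section{Introduction}
Linear programming (LP) decoding \cite{Feldman} replaces each parity check of a binary linear code by the convex hull of its solutions, and minimizes the channel cost over the resulting polytope. An integral solution is certified to be a maximum-likelihood (ML) codeword. The price of this guarantee is complexity: a check of degree $d$ contributes $2^{d-1}$ inequalities.

Adaptive LP (ALP) decoding \cite{TS} adds inequalities only when they are violated, and ends after at most $n$ iterations, where $n$ is the code length. Taghavi, Shokrollahi, and Siegel \cite{TSS} introduced two modifications, MALP-A and MALP-B, that also discard inequalities. Each program solved by these decoders has at most one inequality per check. Its constraint matrix therefore has the sparsity pattern of the parity-check matrix, which their interior-point solver and preconditioners exploit. Theorem 2(c) of \cite{TSS} states that the bound of $n$ iterations remains valid.\footnote{All statements and numbering from \cite{TSS} refer to the arXiv version of February 2009.} For $m$ checks and accuracy $\epsilon$, this would give $O(n\sqrt{n+m}\log(1/\epsilon))$ linear systems in total. The proof refers to the argument for ALP decoding, which assumes that no inequality is discarded. Later work removed inequalities in related ways \cite{YLB}, \cite{ZS}, and the survey \cite{HRT} notes that discarded inequalities may return. We know of no previous worst-case analysis of this effect.

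A second approach splits each check into checks of degree three \cite{CS}, \cite{YWF}. This gives one program with $O(E)$ variables and constraints, where $E$ is the number of edges of the Tanner graph. A path-following method solves it with $O(\sqrt E\log(1/\epsilon))$ linear systems, but these are not of single-constraint form, and $E$ can be as large as $mn$. Interior-point decoders were also studied by Vontobel \cite{Vontobel} and Wadayama \cite{Wadayama}. The first-order methods of \cite{Burshtein} and \cite{BLDR} take linear time on sparse codes, but their linear-time guarantees allow an error proportional to $n$ in the objective.

In this paper, we first determine the worst case of MALP decoding on codes of bounded degree. It is $2^{\Theta(n)}$ iterations (Theorem~\ref{thm:lower}), so the single-constraint reduction of \cite{TSS} is not a polynomial one.

We then give a decoder that keeps the single-constraint structure and has no outer loop (Theorem~\ref{thm:main}). It solves about $\sqrt{n+m}\,\log^2 d$ single-constraint linear systems per digit of accuracy, where $d$ is the maximum check degree, and it reduces LP decoding to \emph{one} single-constraint program. This improves even the bound claimed in \cite{TSS} by a factor of about $n/\log^2 d$. For bounded degrees, the number of steps matches that of the formulations in \cite{CS}, \cite{YWF}, and the novelty lies in the form of the systems. For dense matrices with $m=\Theta(n)$, the number of steps also drops, from order $n$ to order $\sqrt n\log^2 n$ per digit.

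The paper proceeds as follows. Section II fixes notation and recalls adaptive decoding. Section III proves the lower bound. Section IV constructs the barrier, and Section V presents and analyzes the decoder. Section VI concludes, and the derivative estimates for the barrier appear in the Appendix.

\section{LP Decoding}
\subsection{Notation}
Let $H$ be an $m\times n$ binary parity-check matrix with $E$ nonzero entries and maximum row weight $d$. The support of row $j$ is $\cN(j)$, and $\gamma\in\mathbb R^n$ is the vector of log-likelihood ratios (LLRs). For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. We write $D^qf$ for the $q$th derivative of a function $f$ along a direction $h$ that will be clear from the context. The letter $C$ denotes absolute constants, which may change from line to line. Arithmetic operations, logarithms, and exponentials are exact and have unit cost.

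\subsection{Parity Inequalities}
For each check $j$ and each subset $\cV\subseteq\cN(j)$ of odd size, the \emph{parity inequality} is
\begin{equation}\label{eq:slack}
s_\cV(u)\triangleq\sum_{i\in\cV}(1-u_i)+\sum_{i\in\cN(j)\setminus\cV}u_i-1\ \ge\ 0 .
\end{equation}
We call $s_\cV$ its \emph{slack} and write $a_\cV$ for the gradient of $s_\cV$. The inequality is \emph{active} at $u$ if $s_\cV(u)=0$. The fundamental polytope $\cP$ consists of the points of $[0,1]^n$ that satisfy all parity inequalities. LP decoding minimizes $\gamma^Tu$ over $\cP$.

Let $\cV\ne\cV'$ come from the same check, and let $\cA=\cN(j)\setminus(\cV\triangle\cV')$ be the set on which they agree. Adding the slacks gives
\begin{equation}\label{eq:pair}
s_\cV(u)+s_{\cV'}(u)=|\cV\triangle\cV'|-2+2\sum_{i\in\cA\cap\cV}(1-u_i)+2\sum_{i\in\cA\setminus\cV}u_i .
\end{equation}
Since $|\cV\triangle\cV'|\ge2$, this is nonnegative on $[0,1]^n$. Hence, as observed in \cite{TS}, \cite{TSS}, a check has at most one violated inequality at a point of the cube, and it has none if one of its inequalities is active.

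\subsection{Adaptive Decoding}
The adaptive decoders start from the program $LP^0$ whose only constraints are
\begin{equation}\label{eq:box}
u_i\ge0\ \text{ if }\gamma_i\ge0,\qquad u_i\le1\ \text{ if }\gamma_i<0 .
\end{equation}
Its solution is the bit-wise hard decision.

\begin{definition}
A \emph{single-constraint LP} minimizes $\gamma^Tu$ subject to (\ref{eq:box}) and at most one parity inequality from each check.
\end{definition}

Clipping a feasible point of such a program to $[0,1]^n$ preserves feasibility and does not increase the cost \cite[proof of Theorem 2(a)]{TSS}. The optimal value is therefore unchanged if we impose $u\in[0,1]^n$.

In each iteration, ALP decoding adds all parity inequalities violated by the current solution and solves the new program. In MALP-A decoding, each added inequality replaces the one previously held by its check. MALP-B decoding also discards all other inactive parity inequalities. All three decoders stop when nothing is violated. As in \cite{TSS}, the intermediate solutions are assumed to be unique. Their costs then increase strictly \cite[Theorem 2(b)]{TSS}, so the decoders terminate at the solution of LP decoding.

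\section{The Worst Case of Modified ALP Decoding}
\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is a parity-check matrix of full row rank, with $n\le Ck$ columns of weight at most 3 and with rows of weight 3 or 4, and there is a nonempty open set of LLR vectors, all satisfying $\frac12<|\gamma_i|<4$, on which the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item The all-zeroes codeword is the unique solution of LP decoding.
\item Every single-constraint LP has a unique solution.
\item MALP-A and MALP-B decoding both take more than $2^k$ iterations.
\end{enumerate}
\end{theorem}

Since no program is solved twice, there are at most $9^m$ iterations when $d\le4$. Thus the worst case is $2^{\Theta(n)}$.

We prove the theorem by making the decoder run a $k$-bit counter. The state of the counter is stored in checks that alternate between two inequalities. The use of an alternating signal to delay progress is borrowed from lower bounds for policy iteration \cite{Friedmann}, \cite{Fearnley}. The encoding of linear equations by local constraints is in the spirit of \cite{PW}.

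\subsection{A Counter}
Let $z_l(t)$ be the $l$th binary digit of the integer $t\geq0$, and let $g_l(t)=z_l(t)\oplus z_{l+1}(t)$ be the $l$th digit of its Gray code. Put $\cT=\{0,\dots,2^k-1\}$. A \emph{switch} is a triple $\sigma\in\{0,\dots,k-1\}\times\{0,1\}^2$. Define the set of switches
\[
\cM(t)=\big\{(l,g_l(t),z_0(t)):0\le l<k\big\}.
\]
The sets $\cM(t)$ and $\cM(t+1)$ are disjoint, because $z_0(t)\ne z_0(t+1)$. For $t\in\cT$, let
\begin{equation}\label{eq:e}
e_\sigma(t)=\begin{cases}-2&\text{if }\sigma\in\cM(t),\\ 1&\text{if }\sigma\in\cM(t+1),\\0&\text{otherwise.}\end{cases}
\end{equation}
Note that $\sum_\sigma e_\sigma(t)=-k$.

\begin{lemma}\label{lem:read}
Let $t\in\cT$ have $z_l(t)=1$. Let $\mu_\tau\ge0$ be weights supported on those $\tau\in\cT$ with $z_{l+1}(\tau)=z_{l+1}(t)$. If $\sum_\tau\mu_\tau e_\sigma(\tau)\ge0$ for all $\sigma\notin\cM(t)$, then $z_l(\tau)=1$ whenever $\mu_\tau>0$.
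\end{lemma}
\begin{IEEEproof}
Put $s=z_{l+1}(t)$. Since $g_l(t)=1-s$, the switches $(l,s,0)$ and $(l,s,1)$ are not in $\cM(t)$. Hence $\sum_\tau\mu_\tau f(\tau)\ge0$, where
\[
f(\tau)=e_{(l,s,0)}(\tau)+e_{(l,s,1)}(\tau)=\mathbf 1[g_l(\tau+1)=s]-2\cdot\mathbf 1[g_l(\tau)=s].
\]
Consider $\tau$ with $z_{l+1}(\tau)=s$. If $z_l(\tau)=0$, then $g_l(\tau)=s$ and $f(\tau)\le-1$. If $z_l(\tau)=1$, then the digits $(z_{l+1},z_l)$ of $\tau+1$ are $(s,1)$ or $(1-s,0)$. In this case $g_l(\tau)=g_l(\tau+1)=1-s$ and $f(\tau)=0$. The claim follows.
\end{IEEEproof}

Next we describe the nonnegative combinations of the vectors $e(\tau)$ by $O(k)$ equations. Each $\tau\in\cT$ defines a path through a trellis with layers $0,\dots,k$, whose node in layer $l$ is
\[
\Big(z_l(\tau),\ \prod_{l'<l}z_{l'}(\tau),\ z_0(\tau)\Big).
\]
The trellis consists of the nodes and arcs on these paths. An arc leads from $(b,c,\pi)$ to a node $(b',bc,\pi)$, and nodes in layer 0 have the form $(\pi,1,\pi)$. A path from layer 0 to layer $k$ is thus determined by the first entries of its nodes, and so it is the path of some $\tau\in\cT$. If the path of $\tau$ uses the above arc between layers $l$ and $l+1$, then
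\[
z_l(\tau+1)=b\oplus c,\qquad z_{l+1}(\tau+1)=b'\oplus bc,\qquad z_0(\tau+1)=1-\pi .
\]
The arc therefore determines $e_\sigma(\tau)$ for the four switches $\sigma=(l,\cdot,\cdot)$.

A nonnegative flow of value $v$ through the trellis is a sum of paths with weights $\mu_\tau\ge0$, where $\sum_\tau\mu_\tau=v$. We introduce variables for the arc flows, for $v$, and for
\[
\Lambda=4v,\qquad X_\sigma=v+\sum_{\tau:\,\sigma\in\cM(\tau+1)}\mu_\tau,\qquad Y_\sigma=v+2\sum_{\tau:\,\sigma\in\cM(\tau)}\mu_\tau .
\]
Each of the last two sums is a sum of a bounded number of arc flows, and
\begin{equation}\label{eq:XY}
X_\sigma-Y_\sigma=\sum_\tau\mu_\tau e_\sigma(\tau).
\end{equation}
With additional variables for partial sums, these definitions and flow conservation become a system of $O(k)$ equations of the forms
\begin{equation}\label{eq:system}
x=x'\qquad\text{and}\qquad x=x'+x''.
\end{equation}
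A nonnegative solution is determined by its flow, and all of its variables lie in $[0,\Lambda]$. We also use the linear function $Z_l=\sum_\tau\mu_\tau z_l(\tau)$ of the arc flows.

\subsection{The Code}
Replace each variable of (\ref{eq:system}) by a chain of code bits, called alternately \emph{heads} and \emph{tails}. The chain has one head and one tail for every occurrence of the variable in an equation or in a pair $(X_\sigma,Y_\sigma)$. We create the following checks, using each bit at most once in items 2 and 3 together.
\begin{enumerate}
\item Each two consecutive bits of a chain are joined by a check.
\item Each equation (\ref{eq:system}) has a check on a head of $x$ and on a tail for each term of the right-hand side.
\item Each switch $\sigma\notin\cM(0)$ has a check on a head of $Y_\sigma$ and a tail of $X_\sigma$. Each switch $\sigma\in\cM(0)$ has a check on a head of $X_\sigma$ and a tail of $Y_\sigma$.
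\end{enumerate}
Finally, every check $j$ receives a private bit $w_j$, which lies in no other check. The private bits make the rows independent. The length and the weights are as stated in Theorem~\ref{thm:lower}, and every check contains exactly one head.

We call the checks in items 1 and 2 \emph{rigid}. For a rigid check $j$, let $s_j$ be the slack (\ref{eq:slack}) with $\cV$ consisting of its head. Thus $s_j$ is the sum of the other bits minus the head. The check of a switch $\sigma$ has, among others, the two parity inequalities
\[
(+):\ Y_\sigma\le X_\sigma+w_j,\qquad\qquad(-):\ X_\sigma\le Y_\sigma+w_j,
\]
where $X_\sigma$ and $Y_\sigma$ stand for the bits in that check.

Let $\mathcal Q_t$ be the polyhedron defined by $u_i\le1$ for heads, $u_i\ge0$ for all other bits, $s_j\ge0$ for rigid checks, $(-)$ for the switches in $\cM(t)$, and $(+)$ for the remaining switches. Consider the linear functions
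\[
c_0=\sum_{j\text{ rigid}}s_j+\sum_{j=1}^m w_j,\qquad c_1=-\Lambda,\qquad c_2=Z_{k-1},\ \dots,\ c_{k+1}=Z_0,
\]
where a variable is represented by the first bit of its chain. The coefficients of $c_0$ belong to $\{-1,-2,-3\}$ on heads and to $\{1,2,3\}$ on all other bits.

On $\mathcal Q_t$, and also on $\cP$, we have $c_0\ge0$. Equality holds exactly when all private bits vanish, all chains are constant, and the equations (\ref{eq:system}) hold. Since each chain contains a head and a tail, such a point lies in $[0,1]^n$ and represents a flow with $v\le\frac14$. Let $u(t)$ be the point that represents the flow of value $\frac14$ along the path of $t$.

\begin{lemma}\label{lem:lex}
For $t\in\cT$, the point $u(t)$ is the unique lexicographic minimizer of $(c_0,\dots,c_{k+1})$ on $\mathcal Q_t$. The origin is the unique minimizer of $c_0$ on $\cP$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:e}) and (\ref{eq:XY}), $u(t)\in\mathcal Q_t$. It has $c_0=0$ and $\Lambda=1$, so every lexicographic minimizer represents a flow of value $\frac14$. Let $\mu$ be a decomposition of this flow into paths.

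We show, by downward induction on $l$, that each $\tau$ with $\mu_\tau>0$ agrees with $t$ in all digits from $l$ upward. This is trivial for $l=k$. Suppose that it holds for $l+1$. The minimizer then has the same values of $Z_{k-1},\dots,Z_{l+1}$ as $u(t)$. If $z_l(t)=0$, comparison with $u(t)$ gives $Z_l=0$, as required. If $z_l(t)=1$, the inequalities $(+)$ and (\ref{eq:XY}) allow us to apply Lemma~\ref{lem:read}. Hence $\mu$ is concentrated on $t$.

A point of $\cP$ with $c_0=0$ satisfies both $(+)$ and $(-)$ with $w_j=0$, so $X_\sigma=Y_\sigma$ for all $\sigma$. Summing (\ref{eq:XY}) over $\sigma$ gives $-kv=0$, so the point is the origin.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Let $\gamma$ be the coefficient vector of $\sum_r\theta^rc_r$. By Lemma~\ref{lem:lex}, $u(t)$ is a vertex of $\mathcal Q_t$, and $(c_0,\dots,c_{k+1})$ increases lexicographically along each edge leaving it. There are finitely many such edges, over all $t$. For small $\theta>0$, therefore, $\gamma^Tu$ increases strictly along all of them, and $u(t)$ is its unique minimizer on $\mathcal Q_t$. In the same way, the origin is its unique minimizer on $\cP$. These properties persist in a neighborhood of $\gamma$, in which we may also assume that each coordinate is within distance less than $\frac12$ of the corresponding coefficient of $c_0$. Removing finitely many hyperplanes from the neighborhood gives b). Part a) has just been shown.

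The hard decision is 1 on heads and 0 elsewhere. In every check, it violates the inequality whose set $\cV$ consists of the head. By the choice made in item 3, the feasible set of $LP^1$ is $\mathcal Q_0$.

Suppose that $LP^{t+1}$ has feasible set $\mathcal Q_t$, where $t\in\cT$. Its solution is $u(t)$. The inequalities of the rigid checks, and of the switches with $e_\sigma(t)=0$, are active there. Both decoders keep them, and by (\ref{eq:pair}) these checks have no violated inequality. For a switch in $\cM(t)$, the current inequality $(-)$ is inactive and $(+)$ is violated. For a switch in $\cM(t+1)$, the current inequality $(+)$ is inactive and $(-)$ is violated. Both decoders make these replacements, so $LP^{t+2}$ has feasible set $\mathcal Q_{t+1}$. By induction, they solve $LP^1,\dots,LP^{2^k+1}$.
\end{IEEEproof}

\begin{remark}
In contrast, ALP decoding takes at most $m$ iterations when all solutions are unique. The last program of MALP decoding has at most $m$ parity inequalities, and its unique solution is the solution $u^*$ of LP decoding. Every ALP iterate other than $u^*$ is cheaper than $u^*$, so it violates one of these inequalities, which is then added permanently. This is the argument of \cite{TS}, also familiar from \cite{Clarkson}, with $m$ in place of $n$. It is the word ``permanently'' that fails for MALP decoding.
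\end{remark}

\section{A Barrier with the Single-Constraint Property}
We now let the selected inequalities change during a single run of an interior-point method. We assume that all checks have degree at least 3, so that $\frac12\mathbf 1$ is an interior point of $\cP$. Remark~\ref{rem:low} removes this assumption. Put
\[
L=\lceil\log_2d\rceil\ge2,\qquad\alpha=1-1/L .
\]
For an interior point $u$ and a direction $h$, let
\[
r_i=u_i(1-u_i),\qquad\eta_i=|h_i|/r_i .
\]
The \emph{selected inequality} of a check at $u$ is one with the smallest slack. We write $LP(u)$ for the single-constraint LP formed by the selected inequalities.

\subsection{Local Geometry of a Check}
Fix a check $j$. In this subsection, $i$ ranges over $\cN(j)$. Let $R=\sum_ir_i$, and let $Q>0$ be the same sum without its two largest terms. Draw a three-element subset of $\cN(j)$ with probability proportional to the product of the numbers $r_i^\alpha$ over its elements. Let $p_i$ be the probability that it contains $i$, so that $\sum_ip_i=3$. With $\cV$ the selected inequality, define
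\[
b=\frac{|a_\cV^Th|}{s_\cV(u)},\qquad W=\Big(\sum_ip_i\eta_i^2\Big)^{1/2}.
\]

The $p_i$ will be extra weights on the box constraints. Their sum is constant, whatever the degree of the check, yet they control all the inequalities that are not selected. Weights of small total, computed with an exponent close to one, play a similar role in the method of Lee and Sidford \cite{LS}.

\begin{lemma}\label{lem:geom}
At every interior point of $\cP$, the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item At most two inequalities of the check have slack less than $R/3$.
\item $r_i/R\le\min(1,r_i/Q)\le4p_i$.
\item $\sum_i|h_i|\le2RW$.
\item Every inequality $\cV'$ of the check satisfies $|a_{\cV'}^Th|/s_{\cV'}(u)\le b+4W$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Since $r_i\le\min(u_i,1-u_i)$, equation (\ref{eq:pair}) gives
\begin{equation}\label{eq:pair2}
s_\cV+s_{\cV'}\ge|\cV\triangle\cV'|-2+2\sum_{i\in\cA}r_i
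\end{equation}
for any two distinct inequalities. Given three of them, every $i$ lies in the agreement set of at least one pair. Summing (\ref{eq:pair2}) over the three pairs shows that the three slacks add up to at least $R$.

b) The first inequality is clear. Put $x_i=r_i^\alpha$, and let $X$ be the sum of all but the two largest $x_i$. By H\"older's inequality, $X\le d^{1-\alpha}Q^\alpha\le2Q^\alpha$. Let $\mathsf e_2$ and $\mathsf e_3$ be the elementary symmetric polynomials in the variables other than $x_i$. The last element of a triple, in decreasing order, is not one of the two largest, so $\mathsf e_3\le X\mathsf e_2$. Hence
\[
p_i=\frac{x_i\mathsf e_2}{x_i\mathsf e_2+\mathsf e_3}\ge\frac{x_i}{x_i+X}\ge\frac{(r_i/Q)^\alpha}{(r_i/Q)^\alpha+2}\ge\frac13\min(1,r_i/Q).
\]

c) By the Cauchy--Schwarz inequality and b), $(\sum_i|h_i|)^2\le R\sum_ir_i\eta_i^2\le4R^2W^2$.

d) Let $\cV$ be selected, let $\cV'\neq\cV$, and write $s'=s_{\cV'}\ge s_\cV$. By (\ref{eq:pair2}),
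\[
s'\ge\tfrac12\big(|\cV\triangle\cV'|-2\big)+\sum_{i\in\cA}r_i .
\]
Thus $s'\ge\sum_{i\in\cA}r_i$. Since $r_i\le\frac14$, we also have $s'\ge Q$. So $r_i/s'\le4p_i$ for $i\in\cA$, and
\[
\Big(\sum_{i\in\cA}\frac{|h_i|}{s'}\Big)^2\le\sum_{i\in\cA}\frac{r_i}{s'}\,\eta_i^2\le4W^2 .
\]
The vector $a_\cV+a_{\cV'}$ has entries $\pm2$ on $\cA$ and vanishes elsewhere. Therefore $|a_{\cV'}^Th|\le|a_\cV^Th|+2\sum_{i\in\cA}|h_i|$, and we divide by $s'$.
\end{IEEEproof}

\subsection{The Barrier}
Let $\chi$ be the convex $C^3$ function that vanishes on $(-\infty,0]$, has derivative $10\xi^3-15\xi^4+6\xi^5$ on $[0,1]$, and has derivative 1 on $[1,\infty)$. For each check $j$, define
\begin{equation}\label{eq:local}
\Phi_j(u)=\sum_{\cV}\chi\Big(\log\frac{R}{3s_\cV(u)}\Big),\qquad
G_j(u)=-\log\sum_{\substack{\mathcal S\subseteq\cN(j)\\|\mathcal S|=3}}\ \prod_{i\in\mathcal S}r_i^\alpha .
\end{equation}
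The first sum runs over all inequalities of the check, but by Lemma~\ref{lem:geom}a) at most two of its terms are nonzero. The function $\Phi_j$ need not be convex, and the term $G_j$ compensates for this. Our barrier is
\begin{equation}\label{eq:F}
F(u)=C_0\Big[\sum_{j=1}^m\big(\Phi_j(u)+K\,G_j(u)\big)-L^2\sum_{i=1}^n\log r_i\Big],\qquad K=C_1L,
\end{equation}
where $C_0$ and $C_1$ are absolute constants.

Let $A$ be the $m\times n$ matrix whose rows are the gradients of the selected inequalities, and let $S$ be the diagonal matrix of their slacks. Let $\Delta$ be diagonal with entries $\Delta_{i,i}=(L^2+\sum_{j:\,i\in\cN(j)}p_{j,i})/r_i^2$, where the index $j$ now records the check. Put $M(u)=\Delta+A^TS^{-2}A$, so that
\begin{equation}\label{eq:M}
\|h\|_M^2\triangleq h^TM(u)h=\sum_j(b_j^2+W_j^2)+L^2\sum_i\eta_i^2 .
\end{equation}
For any vector $g$, we have $M^{-1}g=\Delta^{-1}(g-A^Ty)$, where
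\begin{equation}\label{eq:normal}
\begin{bmatrix}A&I\end{bmatrix}\begin{bmatrix}\Delta^{-1}&0\\0&S^2\end{bmatrix}\begin{bmatrix}A&I\end{bmatrix}^Ty=A\Delta^{-1}g .
\end{equation}
The matrix $A$ is obtained from $H$ by changing signs. Thus (\ref{eq:normal}) has exactly the form of the normal equations of a single-constraint LP in \cite[Section IV]{TSS}. We call it a \emph{single-constraint system}.

Write $\|h\|_u^2=h^T\nabla^2F(u)h$. Recall that a convex $C^3$ function $F$ on the interior of $\cP$ is a \emph{$\nu$-self-concordant barrier} if it tends to infinity at the boundary and satisfies $|D^3F|\le2\|h\|_u^3$ and $|DF|\le\sqrt\nu\,\|h\|_u$ \cite{Nesterov}.

\begin{theorem}\label{thm:barrier}
The constants $C_0$ and $C_1$ can be chosen so that the following hold at every interior point $u$ of $\cP$, for some $\nu=O((n+m)L^2)$ and $\kappa=O(L)$ with $\nu,\kappa\geq1$.
\begin{enumerate}
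\renewcommand{\labelenumi}{\alph{enumi})}
\item $F$ is a $\nu$-self-concordant barrier for $\cP$, and $\nabla F(\frac12\mathbf 1)=0$.
\item $M(u)\preceq\nabla^2F(u)\preceq\kappa M(u)$.
\item If $x\in[0,1]^n$ satisfies the inequalities selected at $u$, then $\nabla F(u)^T(x-u)\le\nu$.
\item $\nabla F(u)$, $A$, $S$, and $\Delta$ can be computed in $O(n+E)$ operations.
\end{enumerate}
\end{theorem}
We prove this theorem in the Appendix. Every $\nu$-self-concordant barrier satisfies the inequality in c) for $x\in\cP$. The point of c) is that it extends to the larger feasible set of $LP(u)$.

\section{Decoding with One Linear Program}
\subsection{The Algorithm}
Algorithm~\ref{alg} follows the minimizers of $f_t(u)=t\gamma^Tu+F(u)$ as $t$ grows. It never forms the Hessian of $F$. A \emph{step} is the update
\begin{equation}\label{eq:step}
u\leftarrow u-\kappa^{-1}M(u)^{-1}\nabla f_t(u),
\end{equation}
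which costs one single-constraint system and $O(n+E)$ further operations.

\begin{algorithm}
\caption{Single-Constraint Path-Following Decoding}
\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $H$, $\gamma$, and an accuracy $\epsilon\in(0,1]$;
\STATE $u\leftarrow\frac12\mathbf 1$, $t\leftarrow1/(1+\|\gamma\|_2)$; take $\lceil5\kappa\rceil$ steps;
\WHILE{$t<2\nu/\epsilon$}
\STATE $t\leftarrow\big(1+\frac1{10\sqrt\nu}\big)t$; take $\lceil5\kappa\rceil$ steps;
\ENDWHILE
\STATE Take further steps until $\|\nabla f_t(u)\|_1\le1$;
\STATE \textbf{Output:} the point $u$ and the program $LP(u)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $H$ with check degrees between 3 and $d$, every $\gamma\in\mathbb R^n$, and every $\epsilon\in(0,1]$, Algorithm~\ref{alg} stops after
\begin{equation}\label{eq:count}
O\Big(\sqrt{n+m}\ \log^2d\ \log\frac{(n+m)(1+\|\gamma\|_2)}{\epsilon}\Big)
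\end{equation}
steps. Its output satisfies $u\in\cP$ and
\begin{equation}\label{eq:sandwich}
\gamma^Tu-\epsilon\ \le\ \operatorname{val}LP(u)\ \le\ \min_{x\in\cP}\gamma^Tx\ \le\ \gamma^Tu,
\end{equation}
where $\operatorname{val}$ denotes the optimal value.
\end{theorem}

The proof uses two standard facts about self-concordant functions \cite[Section 4.1]{Nesterov}. Let $\omega(x)=x-\log(1+x)$ and $\omega_*(x)=-x-\log(1-x)$. Let $u_t$ be the minimizer of $f_t$. Define the gap $\rho=f_t(u)-f_t(u_t)$ and the Newton decrement $\lambda=(g^T\nabla^2F(u)^{-1}g)^{1/2}$, where $g=\nabla f_t(u)$.
\begin{itemize}
\item[(S1)] If $\beta=\|h\|_u<1$, then $u+h$ is interior, $f_t(u+h)\le f_t(u)+g^Th+\omega_*(\beta)$, and
\[
(1-\beta)^2\nabla^2F(u)\preceq\nabla^2F(u+h)\preceq(1-\beta)^{-2}\nabla^2F(u).
\]
\item[(S2)] We have $\rho\ge\omega(\lambda)$. If $\lambda<1$, then $\rho\le\omega_*(\lambda)$ and $\|u-u_t\|_u\le\lambda/(1-\lambda)$.
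\end{itemize}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Progress for fixed $t$.} Suppose that $\lambda\le\frac14$, and let $h$ be the increment in (\ref{eq:step}). Put $q=g^TM^{-1}g$. By Theorem~\ref{thm:barrier}b), $\lambda^2\le q\le\kappa\lambda^2$ and $\|h\|_u^2\le q/\kappa\le\lambda^2$. Since $\omega_*(x)\le\frac23x^2$ on $[0,\frac14]$, (S1) and (S2) show that the step decreases $f_t$ by at least
\[
\frac q\kappa-\frac{2q}{3\kappa}\ \ge\ \frac{\lambda^2}{3\kappa}\ \ge\ \frac{\rho}{2\kappa}.
\]
So the step multiplies the gap by at most $1-1/(2\kappa)$.

\emph{Step 2: Following the path.} Call the steps taken with one value of $t$ a \emph{stage}. We claim that every stage starts with $\lambda\le\frac15$. Initially $g=t\gamma$ and $\nabla^2F\succeq M\succeq64I$, so $\lambda\le\frac18$.

If a stage starts with $\lambda\le\frac15$, then $\rho\le\omega_*(\frac15)<0.0232<\omega(\frac14)$. By Step 1 and (S2), the gap decreases and $\lambda\le\frac14$ throughout the stage. After $\lceil5\kappa\rceil$ steps, we have $\rho\le0.0232\exp(-2.5)<\omega(0.07)$, so $\lambda\le0.07$. Multiplying $t$ by $1+\zeta$, with $\zeta=1/(10\sqrt\nu)$, replaces $g$ by $(1+\zeta)g-\zeta\nabla F(u)$. The new decrement is at most $1.1\cdot0.07+\zeta\sqrt\nu<\frac15$, which proves the claim.

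The number of stages is $N=O\big(\sqrt\nu\log(2\nu(1+\|\gamma\|_2)/\epsilon)\big)$.

\emph{Step 3: Line 6.} All iterates of a stage, including its starting point, satisfy $\|u-u_t\|_u\le\frac13$. By (S1), their Hessians are within a factor $(3/2)^4<6$ of one another. Hence every iterate satisfies $\nabla^2F(u)\preceq6^N\nabla^2F(\frac12\mathbf 1)$. At $\frac12\mathbf 1$ all slacks are at least $\frac12$, so the norm of the latter matrix is polynomial in $n+m$. Since $\rho\ge\omega(\lambda)\ge\lambda^2/3$, we obtain
\[
\|g\|_1^2\le n\,\|\nabla^2F(u)\|\,\lambda^2\le6^N(n+m)^{C}\rho .
\]
By Step 1, line 6 takes $O(\kappa(N+\log(n+m)))$ steps. Together with Step 2, this gives (\ref{eq:count}).

\emph{Step 4: The output.} Let $x\in[0,1]^n$ be feasible for $LP(u)$. By line 6 and Theorem~\ref{thm:barrier}c),
\[
t\gamma^T(x-u)=g^T(x-u)-\nabla F(u)^T(x-u)\ge-1-\nu\ge-2\nu .
\]
Since $t\ge2\nu/\epsilon$, this is the first inequality in (\ref{eq:sandwich}). The others hold because $LP(u)$ is a relaxation and $u\in\cP$.
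\end{IEEEproof}

\begin{remark}\label{rem:low}
Checks of smaller degree can be included as follows. A check of degree one forces its bit to zero. We select the inequality that expresses this, delete the bit, and repeat. The remaining checks of degree two impose equations $Bu=0$, each of the form $u_i=u_{i'}$. We omit these checks from $F$ and run the algorithm in the null space of $B$, which contains $\frac12\mathbf 1$. The estimates of Theorem~\ref{thm:barrier} are inherited by this subspace, and the rows of $B$ enter (\ref{eq:normal}) with zero slack. In line 6, we test the orthogonal projection $g-B^Ty$ of $g$ onto the subspace. From each check $j$ of degree two, we then select a parity inequality implying $y_j(Bx)_j\ge0$. This adds only the nonnegative term $y^TBx$ in Step 4, so Theorem~\ref{thm:main} remains valid.
\end{remark}

\subsection{Exact Decoding}
The sequence of programs in MALP decoding can now be replaced by one.

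\begin{corollary}\label{cor:one}
For all sufficiently small $\epsilon$, the program $LP(u)$ has the same optimal value as LP decoding. If its solution is unique, it is the solution of LP decoding. For integer $\gamma$, it suffices that $\epsilon<d^{-n}$.
\end{corollary}
\begin{IEEEproof}
There are finitely many single-constraint LPs, so the first claim follows from (\ref{eq:sandwich}). A solution of LP decoding is then feasible and optimal for $LP(u)$, which gives the second. Both values are attained at vertices of polytopes whose constraints have integer data and normals of length at most $\sqrt d$. For integer $\gamma$, Cramer's rule and Hadamard's inequality bound their denominators by $d^{n/2}$. Distinct values thus differ by at least $d^{-n}$.
\end{IEEEproof}

Much less precision is needed to find and certify a codeword. We say that a codeword $c$ has \emph{margin} $\delta$ if $\gamma^T(x-c)\ge\delta\|x-c\|_1$ for all $x\in\cP$. This is the primal form of the LP excess of \cite{BGU}.

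\begin{corollary}\label{cor:cert}
Let $\delta\in(0,1]$. Two runs of Algorithm~\ref{alg} with $\epsilon=\delta/3$ give a decoder with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item Any codeword that it outputs is the unique solution of LP decoding, and hence the ML codeword.
\item If a codeword has margin $\delta$, then the decoder outputs it.
\item On the Gaussian channel with inputs $\pm1$ and noise variance $\sigma^2$, its word error probability exceeds that of LP decoding by at most $\delta\sigma\sqrt n/5$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Round the output of the first run to a binary vector $c$. Run the algorithm again with $\gamma'=\gamma-\delta(\mathbf 1-2c)$, obtaining $u'$. Output $c$ if it is a codeword and $\gamma'^Tu'\ge\gamma'^Tc$, and declare failure otherwise. On the cube,
\begin{equation}\label{eq:shift}
\gamma'^T(x-c)=\gamma^T(x-c)-\delta\|x-c\|_1 .
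\end{equation}

a) Suppose that $c$ is output, and let $x\ne c$ be a vertex of $\cP$. Some constraint is active at $x$ but not at $c$. Its slack at $c$ is a positive integer, and its coefficients lie in $\{0,\pm1\}$, so $\|x-c\|_1\ge1$. By (\ref{eq:sandwich}) and (\ref{eq:shift}), $\gamma^T(x-c)\ge\delta-\epsilon>0$.

b) The first output is within $\ell_1$-distance $\epsilon/\delta=\frac13$ of the codeword, so rounding recovers it. By (\ref{eq:shift}), it minimizes $\gamma'^Tx$ on $\cP$, so it passes the test.

c) The transmitted codeword $c$ has margin $\delta$ exactly when it is optimal for $\gamma-\delta(\mathbf 1-2c)$. The LLRs are independent Gaussians with standard deviation $2/\sigma$, and the shift has length $\delta\sqrt n$. It changes their law by at most $\delta\sigma\sqrt n/(2\sqrt{2\pi})<\delta\sigma\sqrt n/5$ in total variation.
\end{IEEEproof}

For example, at fixed $\sigma$ and with $m\le n$, we can match the error probability of LP decoding to within any inverse polynomial in $n$. The expected cost is $O(\sqrt n\log^2d\log n)$ single-constraint systems, and the ML certificate is retained.

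\section{Conclusion}
We showed that the modified adaptive decoders of \cite{TSS} can take exponentially many iterations, but that the single-constraint property itself costs little. One run of an interior-point method, in which each check is represented by its nearest inequality, solves the full decoding problem and identifies one equivalent single-constraint program.

Several questions remain open. Our lower bound uses specially built codes and a very small set of LLR vectors, so it does not conflict with the fast convergence observed in \cite{TSS} for random codes. Our upper bound counts linear systems in exact arithmetic. We have not bounded the number of conjugate-gradient iterations needed for each system, nor optimized the constants. We also do not know whether the factor $\log^2d$ can be removed, or whether $\sqrt{n+m}$ can be lowered to about $\sqrt m$ for codes of high rate.

\appendices
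\section{Proof of Theorem \ref{thm:barrier}}
We first treat one check and drop the index $j$. All derivatives are taken at $u$ along $h$. Put $\ell_i=\log r_i=\log u_i+\log(1-u_i)$. Direct differentiation gives
\begin{equation}\label{eq:ell}
(D\ell_i)^2\le-D^2\ell_i,\qquad\tfrac12\eta_i^2\le-D^2\ell_i\le\eta_i^2,\qquad|D^3\ell_i|\le2\eta_i^3 .
\end{equation}

\emph{Step 1: The function $\Phi$.} By Lemma~\ref{lem:geom}b) and c),
\[
|DR|\le\sum_i|h_i|\le2RW,\qquad|D^2R|=2\sum_ir_i^2\eta_i^2\le2RW^2,\qquad D^3R=0 .
\]
Hence $|D^q\log R|\le CW^q$ for $q=1,2,3$. Let $\xi_\cV=\log(R/(3s_\cV))$. By Lemma~\ref{lem:geom}d), $|D^q\xi_\cV|\le C(b+W)^q$ for every $\cV$. The first three derivatives of $\chi$ are bounded, and they vanish on $(-\infty,0]$. At most two of the $\xi_\cV$ are positive, so the chain rule gives
\begin{equation}\label{eq:Phiup}
|D^q\Phi|\le C(b+W)^q,\qquad q=1,2,3 .
\end{equation}
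Since $\chi''\ge0$, each of the at most two contributing terms satisfies
\[
D^2\chi(\xi_\cV)\ge\chi'(\xi_\cV)\Big[\Big(\frac{a_\cV^Th}{s_\cV}\Big)^2-CW^2\Big].
\]
If the selected inequality has $\xi_\cV\ge1$, its coefficient $\chi'(\xi_\cV)$ equals 1. Otherwise $s_\cV>R/9$, and then $b\le18W$ by Lemma~\ref{lem:geom}c). In both cases,
\begin{equation}\label{eq:Philow}
D^2\Phi\ge b^2-CW^2 .
\end{equation}

\emph{Step 2: The function $G$.} Let $\mathcal S$ be the random three-element set that defines the $p_i$, and let $Y_q=\alpha\sum_{i\in\mathcal S}D^q\ell_i$. Differentiating (\ref{eq:local}) gives
\begin{align*}
DG&=-\Ex Y_1,\qquad\qquad D^2G=-\Ex Y_2-\operatorname{Var}Y_1,\\
D^3G&=-\Ex Y_3-3\operatorname{Cov}(Y_1,Y_2)-\Ex(Y_1-\Ex Y_1)^3 .
\end{align*}
The cube root of the third elementary symmetric polynomial $\mathsf e_3$ is concave on the positive orthant \cite{ML}, and hence so is $\log\mathsf e_3$. For any real numbers $\beta_i$, the second derivative of $\log\mathsf e_3\big((r_i^\alpha(1+\theta\beta_i))_i\big)$ at $\theta=0$ equals $\operatorname{Var}(\sum_{i\in\mathcal S}\beta_i)-\sum_ip_i\beta_i^2$, which is therefore nonpositive. With (\ref{eq:ell}), this yields
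\[
\operatorname{Var}Y_1\le\alpha^2\sum_ip_i(-D^2\ell_i)\le W^2 .
\]
Thus $D^2G$ lies between $\alpha(1-\alpha)$ and $\alpha$ times $\sum_ip_i(-D^2\ell_i)$. We also have $|Y_1-\Ex Y_1|\le6\|\eta\|_\infty$, $\Ex|Y_2|\le W^2$, and $\Ex|Y_3|\le2\|\eta\|_\infty W^2$. Using $\alpha\ge\frac12$ and $\sum_ip_i=3$, we conclude that
\begin{equation}\label{eq:G}
|DG|\le\sqrt3\,W,\qquad\frac{W^2}{4L}\le D^2G\le W^2,\qquad|D^3G|\le26\|\eta\|_\infty W^2 .
\end{equation}

\emph{Step 3: Parts a) and b).} Put $\phi=\Phi+KG$ with $K=C_1L$. By (\ref{eq:Phiup})--(\ref{eq:G}), we can fix $C_1\ge8$ so that
\begin{gather*}
b^2+W^2\le D^2\phi\le CL(b^2+W^2),\qquad|D\phi|\le CL(b+W),\\
|D^3\phi|\le C(b+W)^3+CL\|\eta\|_\infty W^2 .
\end{gather*}
Let $F_0=F/C_0$. We sum these bounds over the checks and add the box terms, using (\ref{eq:M}), (\ref{eq:ell}), and $L\|\eta\|_\infty\le\|h\|_M$. The result is
\[
\tfrac12\|h\|_M^2\le D^2F_0\le CL\|h\|_M^2,\qquad|D^3F_0|\le C\|h\|_M^3,\qquad|DF_0|\le CL\sqrt{n+m}\,\|h\|_M,
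\]
where the last bound uses the Cauchy--Schwarz inequality. A sufficiently large absolute constant $C_0\ge2$ now gives b) and both inequalities in the definition of a self-concordant barrier.

Each $\Phi_j$ and $G_j$ is bounded below. If $u$ tends to the boundary of the cube, the box term tends to infinity. If $u$ tends to any other boundary point of $\cP$, then some slack tends to zero while $R$ does not, and the corresponding $\Phi_j$ tends to infinity. So $F$ is a barrier.

The functions $\Phi_j$ and $G_j$ are invariant under replacing $u_i$ by $1-u_i$ in any two coordinates of $\cN(j)$. Their gradients therefore vanish at $\frac12\mathbf 1$, as does the gradient of the box term.

\emph{Step 4: Part c).} Let $h=x-u$. Since $x\in[0,1]^n$, we have $D\ell_i=h_i/u_i-h_i/(1-u_i)\ge-1$. For one check, let $\cV$ be the selected inequality, and let $\cV'$ have the next smallest slack. Put $\beta=\chi'(\xi_\cV)$ and $\beta'=\chi'(\xi_{\cV'})$. No other inequality contributes, so
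\[
D\phi=\beta+\beta'-\big[y\,s_\cV(x)+y's_{\cV'}(x)\big]+\sum_i\Big((\beta+\beta')\frac{r_i}R-K\alpha p_i\Big)D\ell_i,
\]
where $y=\beta/s_\cV(u)$ and $y'=\beta'/s_{\cV'}(u)$. Since $\chi'$ is nondecreasing, $y\ge y'\ge0$. The square bracket equals
\[
(y-y')\,s_\cV(x)+y'\big(s_\cV(x)+s_{\cV'}(x)\big),
\]
which is nonnegative by the assumption on $x$ and by (\ref{eq:pair}). By Lemma~\ref{lem:geom}b) and $K\ge16$, the coefficient of $D\ell_i$ lies in $[-Kp_i,0]$. Hence $D\phi\le2+3K$, and
\[
\nabla F(u)^T(x-u)\le C_0\big(m(2+3K)+nL^2\big).
\]
Increasing $\nu$ by a constant factor, if necessary, gives c).

\emph{Step 5: Part d).} For each check, the selected set $\cV$ is found in linear time, as in \cite[Algorithm 2]{TSS}: round $u$, and if the result has even weight, flip the coordinate closest to $\frac12$. Flipping a coordinate away from its rounded value raises the slack by $|1-2u_i|$. An inequality with the next smallest slack is therefore obtained from $\cV$ by flipping the two coordinates closest to $\frac12$. The elementary symmetric polynomials of degree at most three, with or without one variable omitted, follow from one forward and one backward recursion along $\cN(j)$. This gives all the $p_i$. The formula for $D\phi$ in Step 4, which is linear in $h$, then gives the gradient in $O(|\cN(j)|)$ operations per check. \hfill$\blacksquare$

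\end{document}
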